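\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{para}[thm]{\bf}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bS}{{\mathbf S}}
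\newcommand{\bU}{{\mathbf U}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\fP}{{\mathfrak P}}

\title{$D$-modules and finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an integrable connection on a smooth projective complex variety, almost all of whose reductions mod $p$ underlie $\sD$-modules. Esnault and Kisin attached finite groups to these reductions, and proved that $M$ is isotrivial if, for a dense set of reductions, the order of the group is prime to $p$. We describe these groups with no hypothesis on their order, in terms of the algebraic monodromy group $G$ of $M$. It follows that the order need only fail to be divisible by $(p^3-p)/2$, and that $\dim G$ is bounded by the rate of growth of the order. We extend this to quasi-projective varieties, and give examples showing that the bounds are the best that a dense set of reductions can yield.
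\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $M=(E,\nabla)$ be a vector bundle of rank $r$ with an integrable connection on a smooth, connected, projective variety $X/\C$. We call $M$ isotrivial if it becomes trivial on a finite \'etale cover. Choose a model of $(X,M)$ over a finitely generated ring $R\subset\C$. For a closed point $s\in\Spec R$ we write $(X_s,M_s)$ for the reduction and $p$ for the characteristic of $k(s)$. Let $\Sigma$ be the set of closed points at which $M_s$ underlies a module over the full ring of differential operators $\sD_{X_s}$. Following Esnault and Kisin \cite{EK18}, consider two conditions.
\begin{quote}
$\fP$: the $p$-curvature of $M_s$ vanishes at every closed point of some dense open subset of $\Spec R$.

$\fD$: the set $\Sigma$ contains every closed point of some dense open subset of $\Spec R$.
\end{quote}
Isotriviality implies $\fD$, which implies $\fP$. Grothendieck's conjecture is that the three are equivalent. It holds for connections with solvable monodromy \cite{Chu85,Bos01,And04} and for Gau\ss--Manin connections \cite{Kat72}, but is open even for direct factors of the latter; see \cite{EG26} for recent progress.

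Esnault and Kisin show that $M_s$ is isotrivial for every $s\in\Sigma$ \cite[Thm.~1.3]{EK18}. Thus it has a finite geometric monodromy group $\Gamma_s$, which they denote by $G_{\bar s}$. They then prove that $M$ is isotrivial if it satisfies $\fD$ and $p\nmid|\Gamma_s|$ for a Zariski dense set of $s$ \cite[Thm.~1.4]{EK18}. This contains a projective form of a conjecture of Matzat and van der Put \cite[p.~51]{MP03}. As far as we know, the coprimality hypothesis has not been relaxed since.

Let $G$ be the Zariski closure of the monodromy group of $M$, let $G^0$ be its identity component, and let $u(G)$ be the dimension of a maximal unipotent subgroup. Our first result is the following.

\begin{thm}\label{ithm:criterion}
Suppose that $M$ satisfies $\fD$, or only $\fP$, or only that $G^0$ is perfect. Let $T\subset\Sigma$ be Zariski dense in $\Spec R$.
\begin{itemize}
\item[(1)] If $\PSL_2(\F_p)$ is not a subquotient of $\Gamma_s$ for any $s\in T$, then $M$ is isotrivial. In particular this holds if $(p^3-p)/2\nmid|\Gamma_s|$ for all $s\in T$.
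\item[(2)] If there are constants $C,a$ with $|\Gamma_s|\le Cp^a$ for all $s\in T$, then $\dim G\le a$.
\item[(3)] If $p^{b+1}\nmid|\Gamma_s|$ for all $s\in T$, then $u(G)\le b$ and $\dim G\le 3b$.
\end{itemize}
\end{thm}

The theorem of Esnault and Kisin is the case $b=0$ of (3). Part (1) allows any power of $p$ in $|\Gamma_s|$. For instance, it applies if $\Gamma_s$ is $p$-solvable, or has order not divisible by $12$, or has order less than $(p^3-p)/2$.

We deduce Theorem~\ref{ithm:criterion} from a description of $\Gamma_s$ which is valid for every $M$. Let $U$ be the unipotent radical of $G^0$, let $S$ be the adjoint group of $G^0/U$, and let $z$ be the order of the fundamental group of $S$. These groups spread out over a large enough $R$, and we write $\bG,\bG^0,\bU,\bS$ for their geometric fibres at $s$. A Steinberg endomorphism of $\bS$ is a surjective endomorphism $F$ whose group of fixed points $\bS^F$ is finite.

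\begin{thm}\label{ithm:structure}
After enlarging $R$, the following hold for every $s\in\Sigma$.
\begin{itemize}
\item[(1)] The group $\Gamma_s$ is contained in $\bG$ and meets all its connected components.
\item[(2)] For some Steinberg endomorphism $F$ of $\bS$, the image $\Delta_s$ of $\Gamma_s\cap\bG^0$ in $\bS$ satisfies $[\bS^F,\bS^F]\subset\Delta_s\subset\bS^F$. If $S\neq1$, then $\Delta_s$ contains $\PSL_2(\F_p)$.
\item[(3)] The image of $\Gamma_s\cap\bU$ spans the vector space $\bU/[\bU,\bU]$.
\item[(4)] The order of $\Gamma_s$ is divisible by $p^{u(G)}$, and is at least $z^{-1}(p-1)^{\dim S+\dim U}$.
\end{itemize}
\end{thm}

This has the shape of the strong approximation theorems of Weisfeiler, Nori and Pink \cite{Wei84,Nor87,Pin00}, although $\Gamma_s$ is not defined by reducing the monodromy group of $M$ mod $p$. It is also in the spirit of the conjectures of Caruso, F\"urnsinn and Vargas-Montoya \cite{CFV25} on Galois groups of reductions of $D$-finite series.

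On a non-projective variety, a $\sD$-module structure on $M_s$ is not unique, and for an arbitrary choice the assertion of Matzat and van der Put fails \cite[\S4.5]{EK18}. The difficulty disappears if the structure comes from characteristic $0$, as in \cite{Mat06}. Call $s$ \emph{integral} if the model of $E$ over the local ring $R_s$ is stable under all differential operators relative to $R_s$. Then $M_s$ has a distinguished $\sD_{X_s}$-module structure.

\begin{thm}\label{ithm:open}
Let $X$ be smooth, connected and quasi-projective, and let $M$ satisfy $\fP$. For every integral $s$ in some dense open subset of $\Spec R$, the $\sD_{X_s}$-module $M_s$ is isotrivial. If $\Gamma_s$ denotes its geometric monodromy group, then {\rm (1)--(3)} of Theorem~\ref{ithm:criterion} hold for every dense set $T$ of such points. If $M$ is isotrivial, then $\Gamma_s\simeq G$ on a dense open subset.
\end{thm}

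We do not prove that $\fD$ implies isotriviality. What remains is to rule out the groups of Lie type in Theorem~\ref{ithm:structure}~(2). Our last result shows that these groups do occur on dense sets of points, so that Theorem~\ref{ithm:criterion} is sharp among connections with $G^0$ perfect. The examples are not claimed to satisfy $\fP$.

\begin{thm}\label{ithm:sharp}
\begin{itemize}
\item[(1)] Let $H\subset\GL_{r,\C}$ be connected and perfect. There are a connection on a projective curve with $G=H$, and a dense set $T\subset\Sigma$, such that $|\Gamma_s|\le(p+1)^{\dim G}$ and $p^{u(G)+1}\nmid|\Gamma_s|$ for all $s\in T$.
\item[(2)] Let $\epsilon>0$. There is a connection on a projective curve over a number field, with $G=\PGL_2$, such that $\Sigma$ contains all primes above a set of rational primes of density $>1-\epsilon$, and $\Gamma_s\simeq\PSL_2(\F_p)$ above a set of positive density.
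\end{itemize}
\end{thm}

We note also that the connection cannot be dropped from the problem: Langer \cite{Lan26} has constructed vector bundles which are not isotrivial, but whose reductions at all large primes are.

Here is the plan of the paper. The group theory in characteristic $p$ is in \S\ref{sec:p}. It rests on theorems of Larsen--Pink \cite{LP11} and Guralnick \cite{Gur99}, which replace the theorem of Jordan used in \cite{And04,EK18}. The passage from one simple factor to several is modelled on the proofs of strong approximation. In \S\ref{sec:0} we show that $\Gamma_s$ and $\bG$ have the same stable subspaces in any fixed representation, and deduce Theorem~\ref{ithm:structure}. For finite $G$, a comparison of invariant vectors of this kind ends the proof of \cite[Thm.~4.4]{EK18}. Theorems~\ref{ithm:criterion} and~\ref{ithm:open} are proved in \S\ref{sec:P}, and Theorem~\ref{ithm:sharp} in \S\ref{sec:ex}.

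\section{Finite subgroups of algebraic groups in characteristic $p$.}\label{sec:p}

In this section $\kappa=\overline{\F}_p$. We identify a smooth algebraic group over $\kappa$ with its group of $\kappa$-points.

\begin{definition}
Let $W$ be a representation of a linear algebraic group $\bG$ over $\kappa$. A subgroup $\Gamma\subset\bG$ is \emph{$W$-dense} if every $\Gamma$-stable subspace of $W$ is $\bG$-stable.
\end{definition}

A $W$-dense subgroup is $W'$-dense for every subquotient $W'$ of $W$.

\begin{para}\label{para:lie}
Let $S$ be the adjoint Chevalley group over $\Z$ of an irreducible root system, with $N$ positive roots and fundamental group of order $z$. Put $\bS=S_\kappa$, and assume that $p\ge5$ is large in terms of $S$. Let $\phi$ be the $p$-power Frobenius of $\bS$. After conjugation, a Steinberg endomorphism has the form $F=\theta\phi^f$, where $f\ge1$ and $\theta$ is an automorphism preserving the pinning. In particular $\theta$ commutes with $\phi$. Put $q=p^f$ and $K=[\bS^F,\bS^F]$. We use the following facts; see \cite[\S2.2, \S2.5]{GLS98}.
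\begin{itemize}
\item[(a)] The group $K$ is non-abelian simple, its index in $\bS^F$ divides $z$, and its centralizer in $\bS$ is trivial.
\item[(b)] One has $|\bS^F|=q^N\prod_i(q^{d_i}-\epsilon_i)$, where the $\epsilon_i$ are roots of unity and $N+\sum d_i=\dim\bS$. Hence $q^N$ divides $|K|$, and $|K|\ge z^{-1}(q-1)^{\dim\bS}$.
\item[(c)] The group $K$ contains $\PSL_2(\F_p)$. Indeed, the principal embedding $\PGL_2\to\bS$ attached to the pinning is defined over $\F_p$ and fixed by $\theta$.
\item[(d)] Let $K'\subset\bS'$ be a second such group, in the same characteristic. Every isomorphism $K\to K'$ is the restriction of $\alpha\circ\phi^a$, for an isomorphism of algebraic groups $\alpha:\bS\to\bS'$ and an integer $0\le a<f$.
\end{itemize}
For (d), note that $K$ determines $(\bS,F)$ up to isomorphism \cite[Thm.~2.2.10]{GLS98}. Moreover, its automorphisms are products of inner, diagonal, graph and field automorphisms \cite[Thm.~2.5.1]{GLS98}. The first three kinds extend to automorphisms of $\bS$, and the last are powers of $\phi$. Since $\phi^f=\theta^{-1}$ on $K$, we may take $a<f$.

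The theorem of Larsen and Pink \cite[Thm.~0.5]{LP11} gives a representation $W$ of $S$ over $\Z$ with the following property. For every finite $W_\kappa$-dense subgroup $\Delta\subset\bS$, there is a Steinberg endomorphism $F$ with $[\bS^F,\bS^F]\subset\Delta\subset\bS^F$.
\end{para}

\begin{prop}\label{prop:adjoint}
Let $S=\prod_iS_i$ be a finite product of groups as in \ref{para:lie}, with $N$ positive roots and fundamental group of order $z$. There is a representation $W_S$ of $S$ over $\Z$ such that, for large $p$, every finite $W_{S,\kappa}$-dense subgroup $\Delta\subset\bS$ has the following properties.
\begin{itemize}
\item[(1)] There is a Steinberg endomorphism $F$ with $[\bS^F,\bS^F]\subset\Delta\subset\bS^F$.
\item[(2)] No composition factor of $\Delta$ has order $p$. If $S\neq1$, then $\Delta$ contains $\PSL_2(\F_p)$.
\item[(3)] The order of $\Delta$ is divisible by $p^N$, and is at least $z^{-1}(p-1)^{\dim\bS}$.
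\end{itemize}
\end{prop}

\begin{proof}
Let $W_S$ be the direct sum of $\Lie S$ and the Larsen--Pink representations of the $S_i$. The image of $\Delta$ in $\bS_i$ then lies between $K_i=[\bS_i^{F_i},\bS_i^{F_i}]$ and $\bS_i^{F_i}$, for some $F_i$. Hence $\Delta'=[\Delta,\Delta]$ is a subgroup of $\prod K_i$ which surjects onto each factor. As the $K_i$ are non-abelian simple, Goursat's lemma gives a partition of the indices into blocks $J$ such that $\Delta'=\prod_JD_J$, where $D_J\subset\prod_{j\in J}K_j$ projects isomorphically onto each $K_j$.

Consider a block, say $J=\{1,\dots,m\}$, and write $F_1=\theta\phi^f$. By (d), we can identify each $\bS_j$, $j\in J$, with $\bS_1$ in such a way that
\[
D_J=\{(\phi^{a_1}(t),\dots,\phi^{a_m}(t)):t\in K_1\},\qquad a_1=0,\quad 0\le a_j<f.
\]
Let $(g_j)_{j\in J}$ be the $J$-component of an element of $\Delta$. It normalizes $D_J$, so $\phi^{a_j}(g_1)^{-1}g_j$ centralizes $\phi^{a_j}(K_1)=K_1$. By (a),
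\begin{equation}\label{eq:graph}
g_j=\phi^{a_j}(g_1)\quad\text{for all }j\in J,\qquad g_1\in\bS_1^{F_1}.
\end{equation}
If $a_i=a_j$ for some $i\neq j$, then the diagonal of $\Lie\bS_i\oplus\Lie\bS_j$ is stable under $\Delta$ but not under $\bS$, contrary to the hypothesis. After renumbering, we therefore have $0=a_1<\dots<a_m<f$. In particular $m\le f$.

Define a surjective endomorphism of $\prod_{j\in J}\bS_j$ by
\[
F_J(g_1,\dots,g_m)=\bigl(\theta\phi^{f-a_m}(g_m),\ \phi^{a_2-a_1}(g_1),\ \dots,\ \phi^{a_m-a_{m-1}}(g_{m-1})\bigr).
\]
Its fixed points are exactly the tuples satisfying \eqref{eq:graph}, and they form a group with commutator subgroup $D_J$. Thus $F=\prod_JF_J$ satisfies (1), with $[\bS^F,\bS^F]=\Delta'$.

The index of $\Delta'$ in $\Delta$ divides $z$, so (2) follows from (a) and (c). Finally, let $N_1$ and $z_1$ be the invariants of $S_1$. Since $m\le f$, fact (b) shows that $|D_J|$ is divisible by $p^{mN_1}$ and is at least $z_1^{-1}(p-1)^{m\dim\bS_1}$. Taking the product over the blocks gives (3).
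\end{proof}

\begin{para}
To treat unipotent radicals we use a theorem of Guralnick \cite[Thm.~A]{Gur99}: a finite subgroup of $\GL_n(\kappa)$ with no non-trivial normal $p$-subgroup acts semisimply on $\kappa^n$, provided that $n\le p-2$.
\end{para}

\begin{lemma}\label{lem:unip}
Let $\bG$ act by affine transformations on a $\kappa$-vector space $V$ of dimension at most $p-3$. Let $\bU\subset\bG$ be a normal unipotent subgroup which acts by translations, through a surjection $\bU\to V$. Let $W$ be the space of affine functions on $V$, and let $\Gamma\subset\bG$ be finite and $W$-dense. If $\Gamma/(\Gamma\cap\bU)$ has no composition factor of order $p$, then the image of $\Gamma\cap\bU$ spans $V$.
\end{lemma}

\begin{proof}
The space $W'=W^{\Gamma\cap\bU}$ is stable under $\Gamma$, hence under $\bG$. The image of $\Gamma$ in $\GL(W')$ is a quotient of $\Gamma/(\Gamma\cap\bU)$, so it has no non-trivial normal $p$-subgroup. By Guralnick's theorem, $W'$ is a semisimple $\Gamma$-module. Since $\Gamma$ and $\bG$ have the same stable subspaces, $W'$ is a semisimple $\bG$-module, and so $\bU$ acts trivially on it. A linear form on $V$ which vanishes on the image of $\Gamma\cap\bU$ lies in $W'$. It is therefore invariant under all translations, and must be zero.
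\end{proof}

\section{Integrable connections in characteristic $0$ and the groups $\Gamma_s$.}\label{sec:0}

\begin{para}\label{para:model}
Let $X$ and $M$ be as in the introduction, with $X$ projective of positive dimension. Fix $x\in X(\C)$ and a basis of $E_x$, so that $G\subset\GL_{r,\C}$. We may assume that the model $X_R$ is smooth and projective over $R$, with geometrically connected fibres and a fixed relatively ample line bundle. We may also assume that $x$ and the basis are defined over $R$, and that $G$ extends to a smooth closed subgroup scheme $G_R\subset\GL_{r,R}$. For a closed point $s$ we put $\kappa=\overline{k(s)}$ and $\bar s=\Spec\kappa$.

We say that a statement holds for \emph{almost all} $s$ if it holds for all $s$ once $R$ is replaced by a suitable finitely generated ring $R'$ with $R\subset R'\subset\C$. Such a replacement does not change geometric fibres. Moreover, the image of any non-empty open subset of $\Spec R'$ contains a dense open subset of $\Spec R$. So the closed points above a dense set of closed points again form a dense set. Note that $p$ is unbounded on any dense set.
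\end{para}

\begin{para}\label{para:Gamma}
Let $s\in\Sigma$. By \cite[Thm.~1.3]{EK18}, an $\sO$-coherent $\sD$-module on a smooth projective, geometrically connected variety over a finite field becomes trivial on a finite \'etale cover. So there is a connected finite \'etale Galois cover $h:Y\to X_{\bar s}$ with $h^*M_{\bar s}\simeq(\sO_Y^r,d)$. Evaluation at a point above $x$ identifies $H^0(Y,h^*E_{\bar s})$ with $\kappa^r$, and $\Gamma_s\subset\GL_r(\kappa)$ is the image of the Galois group acting on this space.

Conversely, if $M_{\bar s}$ is isotrivial then $s\in\Sigma$. Indeed, $M_s$ is then trivial on a connected Galois cover of $X_s$. Automorphisms of a trivial bundle on this cover are constant, so the trivial $\sD$-module structure descends. In particular, both $\Sigma$ and $\Gamma_s$ are compatible with enlarging $R$.
\end{para}

\begin{para}
By a \emph{tensor space} we mean a finite direct sum $W$ of tensor products of copies of the standard representation of $\GL_{r,\Z}$ and its dual. The same construction applied to $M_R$ gives a connection $W(M_R)$. Every representation of $G$ is a subquotient of some $W_\C$. By Chevalley's theorem, every closed subgroup of $\GL_{r,\C}$ is the stabilizer of a subspace of some $W_\C$.
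\end{para}

\begin{prop}\label{prop:dense}
Let $W$ be a representation of $G_R$ on a finite free $R$-module. For almost all $s\in\Sigma$, the group $\Gamma_s$ is contained in $\bG$ and is $W_\kappa$-dense.
\end{prop}

\begin{proof}
First let $W$ be a tensor space. We show that, for almost all $s\in\Sigma$, the groups $\Gamma_s$ and $\bG$ stabilize the same subspaces of $W_\kappa$ of a given dimension $d$.

Let $P$ be the Hilbert polynomial of $\sO_X$. The $\nabla$-stable subbundles of $W(M_R)$ with Hilbert polynomial $dP$ are parametrized by a locally closed subscheme $Q$ of a Quot scheme, which is of finite type over $R$. Taking the fibre at $x$ gives a morphism $Q\to\Gr_d(W_R)$ to the Grassmannian. Its image $Z_1$ is constructible. So is the set $Z_2$ of points of $\Gr_d(W_R)$ fixed by the corresponding geometric fibre of $G_R$.

A subspace of $W_\C$ is $G$-stable if and only if it is the fibre of a $\nabla$-stable subbundle of $W(M)$. Such a subbundle has vanishing rational Chern classes, so its Hilbert polynomial is its rank times $P$. Thus $Z_1$ and $Z_2$ have the same generic fibre. After localizing $R$, we have $Z_1=Z_2$.

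It remains to see that, for $s\in\Sigma$, the $\kappa$-points of $Z_1$ are the $\Gamma_s$-stable subspaces. Take $h:Y\to X_{\bar s}$ as in \ref{para:Gamma}, so that $h^*W(M_{\bar s})=W_\kappa\otimes\sO_Y$ with the trivial connection. If $W'\subset W_\kappa$ is $\Gamma_s$-stable of dimension $d$, then $W'\otimes\sO_Y$ descends to a $\nabla$-stable subbundle with fibre $W'$. Its Hilbert polynomial is $dP$, because $h^*$ multiplies Euler characteristics by $\deg h$.

Conversely, let $E'$ be a subbundle with Hilbert polynomial $dP$, and hence of degree $0$. Then $h^*E'$ defines a morphism $Y\to\Gr_d(W_\kappa)$. The pullback of the Pl\"ucker bundle is globally generated of degree $0$, so it is trivial and the morphism is constant. Hence $h^*E'=W'\otimes\sO_Y$, where $W'$ is the fibre of $E'$ at $x$, and $W'$ is stable under the Galois group. This proves the claim for tensor spaces.

Now write $G$ as the stabilizer of a subspace of a tensor space. After enlarging $R$, the same description holds for $G_R$. The claim then gives $\Gamma_s\subset\bG$. Finally, an arbitrary $W$ becomes a subquotient of a tensor space after enlarging $R$, compatibly with passage to fibres. So $\Gamma_s$ is $W_\kappa$-dense for almost all $s\in\Sigma$.
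\end{proof}

\begin{corollary}\label{cor:comp}
For almost all $s\in\Sigma$, the group $\Gamma_s$ meets every component of $\bG$. If $W$ is a representation of $G^0_R$ on a finite free $R$-module, then $\Gamma_s^0=\Gamma_s\cap\bG^0$ is $W_\kappa$-dense in $\bG^0$ for almost all $s\in\Sigma$.
\end{corollary}

\begin{proof}
We may assume that $G_R/G_R^0$ is the constant group $\pi=G/G^0$. In the regular representation $\kappa[\pi]$, the span of the image of $\Gamma_s$ is $\Gamma_s$-stable. By Proposition~\ref{prop:dense} it is $\pi$-stable, so $\Gamma_s\to\pi$ is onto.

Let $X'\to X$ be the connected Galois cover with group $\pi$ defined by the monodromy of $M$, with a base point above $x$. The pullback $M'$ of $M$ has algebraic monodromy group $G^0$. Spread out $X'$ as in \ref{para:model}. The group $\Gamma'_s$ attached to $M'$ has index at most $|\pi|$ in $\Gamma_s$, and lies in $\bG^0$ by Proposition~\ref{prop:dense}. Hence $\Gamma'_s=\Gamma_s^0$, and the second assertion is Proposition~\ref{prop:dense} for $M'$.
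\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:structure}]
Part (1) has just been proved. Let $U=U^1\supset U^2\supset\cdots$ be the lower central series. The quotients $V^j=U^j/U^{j+1}$ are vector spaces, and the commutator induces linear surjections $V^1\otimes V^j\to V^{j+1}$. A Levi decomposition identifies $G^0/U^2$ with $V^1\rtimes(G^0/U)$. This gives an affine action of $G^0$ on $V^1$, in which $U$ acts by translations. Also, the kernel of $G^0/U\to S$ is diagonalizable.

Enlarge $R$ so that all of this spreads out, with $S$ extending to an adjoint Chevalley group, and so that $p$ is as large as required in \S\ref{sec:p}. By Corollary~\ref{cor:comp}, we may assume that $\Gamma_s^0$ is dense with respect to both $W_S$ and the space of affine functions on $V^1$.

Proposition~\ref{prop:adjoint}, applied to $\Delta_s$, gives (2). The kernel of $\Gamma^0_s/(\Gamma_s\cap\bU)\to\Delta_s$ lies in a diagonalizable group, so its order is prime to $p$. Hence $\Gamma^0_s/(\Gamma_s\cap\bU)$ has no composition factor of order $p$, and Lemma~\ref{lem:unip} gives (3).

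Taking commutators, we see by induction on $j$ that the image of $\Gamma_s\cap\bU^j$ spans $V^j_\kappa$. This image is an $\F_p$-vector space, so its order is divisible by $p^{\dim V^j}$. Thus $p^{\dim U}$ divides $|\Gamma_s\cap\bU|$. Now $|\Gamma_s|$ is a multiple of $|\Gamma_s\cap\bU|\cdot|\Delta_s|$, and $u(G)=\dim U+N$, where $N$ is the number of positive roots of $S$. So (4) follows from Proposition~\ref{prop:adjoint}~(3).
\end{proof}

\section{Criteria for isotriviality.}\label{sec:P}

\begin{para}
We keep the assumptions of \S\ref{sec:0}. Condition $\fP$ enters the proof of Theorem~\ref{ithm:criterion} only through the next lemma, a well known consequence of the abelian case of Grothendieck's conjecture.
\end{para}

\begin{lemma}\label{lem:perfect}
If $M$ satisfies $\fP$, then $G^0$ is perfect.
\end{lemma}

\begin{proof}
After passing to a finite \'etale cover, we may assume that $G=G^0$. A faithful representation of $G/[G,G]$ corresponds to a subquotient of some $W(M)$. This connection satisfies $\fP$ and has abelian monodromy, so it is isotrivial by \cite[Cor.~4.3.2]{And04}. Thus the connected group $G/[G,G]$ is finite, and hence trivial.
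\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:criterion}]
By Lemma~\ref{lem:perfect}, the group $G^0$ is perfect in all cases. Hence $G^0/U$ is semisimple and $\dim G=\dim S+\dim U$. By \ref{para:model}, we may assume that the conclusions of Theorem~\ref{ithm:structure} hold at every $s\in T$.

Under the hypothesis of (1), Theorem~\ref{ithm:structure}~(2) forces $S=1$. Then $G^0$ is both solvable and perfect, so $G$ is finite and $M$ is isotrivial.

In (2) we have $z^{-1}(p-1)^{\dim G}\le Cp^a$ for arbitrarily large $p$, whence $\dim G\le a$.

In (3), Theorem~\ref{ithm:structure}~(4) gives $u(G)\le b$. The rank of $S$ is at most the number $N$ of its positive roots, so $\dim G\le\dim U+3N\le3u(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:open}]
Now $X$ is only quasi-projective. We take $X_R$ smooth with geometrically connected fibres. A relative $\sD$-module structure is preserved by base change, so points above integral points remain integral when $R$ is enlarged.

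By a theorem of Katz \cite[Thm.~8.1]{Kat82}, a connection satisfying $\fP$ has regular singularities and finite local monodromy along the boundary of any good compactification. By Selberg's lemma there is a connected finite \'etale cover $X'\to X$ on which the monodromy group of $M$ is torsion free and contained in $G^0$. Let $\bar X'$ be a smooth projective compactification of $X'$ whose boundary is a normal crossings divisor. The local monodromies of $M|_{X'}$ are trivial, so $M|_{X'}$ extends to a connection $\bar M'=(\bar E',\nabla)$ on $\bar X'$. It has algebraic monodromy group $G^0$. It also satisfies $\fP$, since the vanishing of the $p$-curvature can be checked on a dense open subset of each fibre.

Spread out these data so that $R$ is regular and the boundary is flat over $R$. Let $s$ be integral. Consider an affine open $\Omega\subset\bar X'_{R_s}$, a section $e$ of $\bar E'$ on $\Omega$, and a relative differential operator $\partial$ on $\Omega$. The section $\partial e$ is regular on $\Omega[1/p]$, where differential operators are generated by derivations. It is regular on $\Omega\cap X'_{R_s}$, because $s$ is integral and $X'\to X$ is \'etale. The complement of the union of these two open sets has codimension at least $2$, so $\partial e$ is regular on $\Omega$.

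Thus $\bar M'_s$ carries a $\sD$-module structure extending the pullback of that on $M_s$. It is isotrivial by \cite[Thm.~1.3]{EK18}, and therefore so is $M_s$. Since $\pi_1(X'_{\bar s})\to\pi_1(\bar X'_{\bar s})$ is onto, the finite group attached to $\bar M'$ at $s$ is a subgroup of $\Gamma_s$. The hypotheses of (1)--(3) in Theorem~\ref{ithm:criterion} pass to subgroups. Applying that theorem to $\bar M'$ gives its conclusions for $M$.

Finally, suppose that $M$ is isotrivial. Then it is associated with a connected Galois cover with group $G$ and a faithful representation of $G$. Both spread out over $R$, and they induce the distinguished $\sD$-module structure on $M_s$. For almost all $s$ the cover remains geometrically connected and the representation remains faithful, so $\Gamma_s\simeq G$.
\end{proof}

\section{Connections with infinite monodromy and many isotrivial reductions.}\label{sec:ex}

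\begin{para}\label{para:mumford}
Let $g\ge2$. Every finite group generated by $g$ elements is the Galois group of a connected \'etale cover of some smooth projective curve of genus $g$ over $\overline{\F}_p$; compare \cite{Ste96}. To see this, take a Mumford curve of genus $g$ over $\overline{\F}_p((t))$ \cite{Mum72}. It is uniformized by a free group of rank $g$, and each finite quotient of this group defines a geometrically connected \'etale Galois cover. Spread out the cover over a finitely generated $\overline{\F}_p$-algebra and specialize.
\end{para}

\begin{proof}[Proof of Theorem~\ref{ithm:sharp}~(1)]
Being connected and perfect, $H$ is generated by one-parameter subgroups $\exp(tN_j)$, $1\le j\le g$, with $N_j$ nilpotent and $g\ge2$. Choose a finitely generated ring $A\subset\C$ containing $1/r!$ and the entries of the $N_j$. We may assume that $H$, its unipotent radical and its semisimple quotient spread out over $A$, and that $\exp N_j\in H(A)$.

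The points $a\in\Spec A$ with residue field of the form $\F_p$ are dense. Indeed, every non-empty open subset has a point with values in a number field, which we can reduce at a large split prime. For such an $a$, let $\Gamma(a)\subset H_a(\F_p)$ be the subgroup generated by the reductions of the $\exp N_j$. By the order formula in \ref{para:lie}~(b), $|H_a(\F_p)|$ is at most $(p+1)^{\dim H}$ and has $p$-adic valuation $u(H)$. By \ref{para:mumford}, there is a pointed curve of genus $g$ over $\overline{\F}_p$ with an isotrivial connection, framed at the marked point, whose monodromy group is $\Gamma(a)\subset\GL_r(\F_p)$.

The underlying bundles are semistable of degree $0$, so these objects form a bounded family. Thus there is a family of pointed curves with framed connections over an $A$-scheme of finite type, in which the object attached to $a$ is the geometric fibre at a closed point $y_a$ above $a$. The closure of the set of $y_a$ has an irreducible component which dominates $\Spec A$. Let $\Spec R$ be a non-empty affine open subset of this component, with its reduced structure, and extend $A\subset\C$ to an embedding $R\subset\C$. We obtain a connection $M$ on a complex curve. The points $y_a$ in $\Spec R$ form a dense set $T\subset\Sigma$, on which $\Gamma_s=\Gamma(a)$.

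It remains to prove that $G=H$. Let $W$ be a tensor space. For large $p$, the operators by which $N_j$ and $\exp N_j$ act on $W_\kappa$ are polynomials in each other. By the proof of Proposition~\ref{prop:dense}, for almost all $s\in T$ a subspace of $W_\kappa$ is therefore $\bG$-stable if and only if it is stable under all the $N_j$. These two conditions define constructible subsets of the Grassmannians of $W_R$. They agree over a dense set of closed points, and hence over the generic point. So $G$ and $H$ stabilize the same subspaces of every $W_\C$, and $G=H$ by Chevalley's theorem.
\end{proof}

\begin{para}\label{para:shimura}
For the second example we use a classical family of abelian varieties. Let $L$ be a CM field which is Galois over $\Q$ with group $(\Z/2)^n$, $n\ge2$. Choose a hermitian form on $L^2$ which has signature $(1,1)$ at one archimedean place and is definite at the others. Accordingly, all but two of the embeddings $\tau:L\to\C$ will be called definite.

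A small enough arithmetic subgroup of the special unitary group is a torsion free cocompact Fuchsian group. The quotient curve $X$ carries an abelian scheme $f:\mathcal A\to X$ with an action of $\sO_L$ \cite{Shi63}. As $X$ is a finite \'etale cover of a component of a moduli space of PEL type, these data are defined over a number field containing $L$. We take for $R$ a localization of its ring of integers.

The Gau\ss--Manin connection $\sH=H^1_{\rm dR}(\mathcal A/X)$ is the direct sum of eigenspaces $\sH_\tau$ of rank $2$. The monodromy group of $\sH_\tau$ is a Galois conjugate of the Fuchsian group, so it is Zariski dense in $\SL_2$. If $\tau$ is definite, the Hodge filtration on $\sH_\tau$ has only one non-zero graded piece.
\end{para}

\begin{proof}[Proof of Theorem~\ref{ithm:sharp}~(2)]
Fix a definite $\tau$ and put $M={\rm Sym}^2\sH_\tau$, so that $G=\PGL_2$. Let $s$ be a closed point of large characteristic $p$, let $\sigma\in\Gal(L/\Q)$ be the Frobenius element at $p$, and let ${\rm Fr}$ be the absolute Frobenius of $X_{\bar s}$. The conjugate filtration \cite[\S2.3, \S3.1]{Kat72} is an $\sO_L$-linear exact sequence of connections on $X_{\bar s}$,
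\[
0\to{\rm Fr}^*R^1f_*\sO\to\sH_{\bar s}\to{\rm Fr}^*f_*\Omega^1_{\mathcal A/X}\to0,
\]
in which the outer terms carry their canonical connections. The functor ${\rm Fr}^*$ takes $\tau$-eigenspaces to $\tau\sigma$-eigenspaces. Since $\tau$ is definite, we get a horizontal isomorphism ${\rm Fr}^*\sH_{\tau,\bar s}\simeq\sH_{\tau\sigma,\bar s}$.

If $\tau\sigma$ is also definite, we can repeat this. As $\sigma^2=1$, we obtain a horizontal isomorphism $({\rm Fr}^e)^*\sH_{\tau,\bar s}\simeq\sH_{\tau,\bar s}$ with $e=2$, and with $e=1$ if $\sigma=1$. The sections fixed by it form an \'etale $\F_{p^e}$-local system $\mathbb L$ with $\mathbb L\otimes_{\F_{p^e}}\sO=\sH_{\tau,\bar s}$ \cite[Prop.~4.1.1]{Kat73}. These sections are horizontal, because they are Frobenius pullbacks. Hence $\sH_{\tau,\bar s}$ is isotrivial, and $s\in\Sigma$ by \ref{para:Gamma}. Only two values of $\sigma$ were excluded, so this applies above a set of primes of density $1-2^{1-n}$. For large $n$ this exceeds $1-\epsilon$.

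Suppose finally that $\sigma=1$, which happens with density $2^{-n}$. The monodromy group of $\sH_{\tau,\bar s}$ is then conjugate to a subgroup of $\GL_2(\F_p)$, and it has determinant $1$ by Theorem~\ref{ithm:structure}~(1). So $\Gamma_s$ is isomorphic to a subgroup of $\PSL_2(\F_p)$. By Theorem~\ref{ithm:structure}~(2), it is the whole group.
\end{proof}

\end{document}
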